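\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb}

\newcommand{\obb}{\mbox{$0\nu\beta\beta$ decay}}
\newcommand{\zbb}{\mbox{$2\nu\beta\beta$ decay}}
\newcommand{\ema}{\mbox{$\langle m_{\nu_e}\rangle$}}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title{\bf\Large One-isotope test of neutrinoless double beta decay\\ without nuclear matrix elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that ground state decays of a single isotope suffice to separate neutrinoless double beta decay from unknown nuclear backgrounds. For two electrons with kinetic energies above $511\,\mathrm{keV}$, nuclear cascades, M\o ller scattering and Compton scattering all give $\langle\cos\theta\rangle\geq0$, whichever nuclei are involved. Neutrino exchange gives $\langle\cos\theta\rangle=-\beta_1\beta_2/3$. This leads to a test which needs neither nuclear matrix elements nor a list of contaminants. For $^{150}$Nd in an ideal tracking detector, it reaches $3\sigma$ after at most 47 two-electron events on average, and no test on these events with the same guarantees can do with fewer than 39. Combined with the transition to the first excited $0^+$ state, it needs fewer decays than that transition alone, for any values of the matrix elements.
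\end{abstract}

\section{Introduction}

Oscillation experiments have established that neutrinos are massive, but they leave open whether total lepton number is conserved. The most sensitive probe of this question is double beta decay (see~\cite{review} for a review). Besides the observed mode
\begin{equation}
(Z,A)\rightarrow(Z+2,A)+2e^-+2\bar\nu_e\quad(\zbb)\,,
\end{equation}
Majorana neutrinos permit the mode
\begin{equation}
(Z,A)\rightarrow(Z+2,A)+2e^-\quad(\obb)\,.
\end{equation}
For light neutrino exchange, its half-life depends on the effective Majorana mass \ema, the nuclear matrix element $\mathcal M$ and the phase space factor $G$ through
\begin{equation}\label{eq:rate}
\frac{1}{T^{0\nu}_{1/2}}=\ema^2\,|\mathcal M|^2\,G\,.
\end{equation}
Experiments search for a peak at the $Q$~value in the sum energy of the electrons. As the half-life of $^{136}$Xe is known to exceed $3.8\times10^{26}\,\mathrm y$~\cite{kamland}, a discovery will rest on few events. One then has to show that they do not come from a nuclear process which has been overlooked.

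Duerr, Lindner and Zuber~\cite{dlz} proposed to do so with the same isotope, by waiting for a decay to the first excited $0^+$ state. This takes on average $1/r$ ground state decays, where
\begin{equation}\label{eq:r}
r=\frac{G_{\mathrm{ex}}}{G_{\mathrm{g.s.}}}\left(\frac{\mathcal M_{\mathrm{ex}}}{\mathcal M_{\mathrm{g.s.}}}\right)^2 .
\end{equation}
Their best cases were $1/r=120$ for $^{150}$Nd and 264 for $^{76}$Ge. Later phase space factors~\cite{ki,mps} and matrix elements~\cite{bki} bring $1/r$ down to 70--90 for several isotopes. However, $r$ remains poorly known. In the combined analysis of both transitions by Ding et al.~\cite{ding}, the values of $\mathcal M_{\mathrm{ex}}$ for $^{136}$Xe range from 0.49 to 6.28. The number of decays needed is therefore not guaranteed, and the absence of the second transition would prove little.

Other handles exist. Multi-site discrimination~\cite{dunger} and track topology~\cite{next} reject photons and single electrons, but not a process which really emits two electrons from one point. The rate of the radiative mode relative to \obb\ is free of matrix elements~\cite{devries}, but fast electrons of any origin radiate. Tagging of the daughter ion~\cite{tag} would be decisive, and is under development for $^{136}$Xe.

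We use the opening angle of the electrons instead. This observable is well known as a probe of the decay mechanism~\cite{doi,supernemo}, and Detwiler, Han and Li~\cite{dhl} recently determined how many events separate three given mechanisms. The processes which produce two-electron backgrounds are also known~\cite{desilva,nemo}, and their angular distributions have been simulated for identified contaminants. What we add is an inequality which these processes obey even if the contaminant is unknown, and a test based on it whose required number of events is optimal up to a difference of about five.

\section{Opening angle of the two electrons}

We write $m$ for the electron mass, $T_i$ for the kinetic energies, $E_i=T_i+m$ and $\beta_i=p_i/E_i$. With $\vv n_1$ and $\vv n_2$ the measured directions, let $c=\cos\theta=\vv n_1\cdot\vv n_2$. A \emph{pair} is an event in the energy window around $Q$ in which two negative electrons leave a common vertex with
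\begin{equation}\label{eq:threshold}
T_1>m\,,\qquad T_2>m\,.
\end{equation}
We make the following assumptions and come back to their violation in Sec.~\ref{sec:exp}.
\begin{itemize}
\item[(i)] The medium is homogeneous and isotropic. Atomic electrons are free and at rest in M\o ller and Compton scattering. Soft collisions and soft radiation are treated as continuous energy loss and a Poisson sequence of deflections, and the deflections of an electron do not depend on its spin.
\item[(ii)] The acceptance and the measured energies do not depend on the directions of the particles.
\item[(iii)] The errors on the two directions are independent and axially symmetric, with non-negative mean cosine.
\end{itemize}
A cut on the distance between the starting points of the tracks respects (ii) if they are joined by at most one photon flight.

Consider the signal first. In light or heavy neutrino exchange, two electron fields of equal chirality are contracted to a scalar. Summed over spin, each electron enters with a matrix proportional to $1-\beta\,\vv n\cdot\vv\sigma$ (for left-handed fields), and the contraction reverses the sign of $\vv\sigma$ in one of them. The trace gives the familiar correlation $1-\beta_1\beta_2\cos\theta$~\cite{pr,doi}, in which the matrix element does not appear. Independent, axially symmetric deflections multiply its $\cos\theta$ term by $\kappa$, the product of their mean cosines. At fixed measured energies, therefore,
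\begin{equation}\label{eq:signal}
\frac{dP}{dc}=\frac{1-a\,c}{2}\,,\qquad\langle c\rangle=-\frac a3\,,
\end{equation}
where $a<1$ is the mean of $\kappa\beta_1\beta_2$ at these energies. Small corrections to Eq.~(\ref{eq:signal}), such as radiative ones, change how fast the test below succeeds. They do not affect its protection against backgrounds.

What can a background do? Trace both electrons back until their lines of descent meet. We consider two cases.
\begin{itemize}
\item[(A)] The lines start from different steps of one nuclear cascade. The later step is an electromagnetic transition from a level of definite parity. The earlier step is arbitrary and may be a beta decay. Spins, multipolarities and energies are arbitrary, and E0 transitions are included.
\item[(B)] The lines separate in a M\o ller or Compton scattering and continue through any sequence of M\o ller scattering, Compton scattering, photoabsorption and elastic scattering. The origin, energy and direction of the incoming particle are arbitrary.
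\end{itemize}
These cases include double conversion cascades, beta decay followed by conversion or by Compton scattering of a gamma, M\o ller scattering of any electron, and double Compton scattering. Our first result is that \emph{every background of type (A) or (B), and every mixture of them, satisfies}
\begin{equation}\label{eq:main}
\langle c\rangle\geq0\quad\text{at all values of the measured energies.}
\end{equation}
This holds for lines and for continua alike.

To prove it, call the \emph{history} of an event the list of its interactions, with all energies and path lengths but without directions. By (ii) it suffices to prove $\langle c\rangle\geq0$ for each history.

Let an interaction turn a particle of direction $\vv u$ into the next particle of the line, of direction $\vv u'$. For an incoming electron, the azimuth $\varphi$ of $\vv u'$ around $\vv u$ is uniform. For an incoming photon, the polarization enters only through $\cos2\varphi$ and $\sin2\varphi$, because the two helicities differ by two units. Such terms contribute neither to the rate at fixed energies nor to the mean of $\vv u'$. In both cases
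\begin{equation}
\langle\vv u'\rangle=\lambda\,\vv u\,,
\end{equation}
where $\lambda$ is the mean cosine of the deflection and does not depend on the polarization. We apply this to each line, working backwards from the measurement, and obtain
\begin{equation}\label{eq:factor}
\langle c\rangle=\Lambda_1\Lambda_2\,\langle\vv u_1\cdot\vv u_2\rangle\,.
\end{equation}
Here $\vv u_1$ and $\vv u_2$ are the directions with which the lines start, and $\Lambda_i$ is the product of the factors $\lambda$ along line $i$, including the one from (iii).

In case (A) we use the parity argument from the theory of angular correlations~\cite{yang}. Let $\vv u_2$ belong to the later step, and let $\rho$ be the density matrix of the substates of the emitting level, given $\vv u_1$. The probability of $\vv u_2$ is proportional to $\mathrm{Tr}[\rho F(\vv u_2)]$, with
\begin{equation}
F(\vv u)=\sum_f\mathcal A_f(\vv u)^\dagger\mathcal A_f(\vv u)\,.
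\end{equation}
The amplitude $\mathcal A_f$ acts on the substates. The sum runs over the polarization of the emitted particle, the substates of the final level and, for conversion, the substates of the hole in a closed atomic shell. Any further steps are summed over their directions and contribute a constant factor. The transition conserves the parity $\Pi$, so $\Pi F(\vv u)\Pi^{-1}=F(-\vv u)$. On a level of definite parity, $\Pi$ is just a sign, and hence $F(\vv u)=F(-\vv u)$. The mean of $\vv u_2$ vanishes for every $\rho$, and Eq.~(\ref{eq:factor}) gives $\langle c\rangle=0$.

In case (B) we show that no factor in Eq.~(\ref{eq:factor}) is negative. Kinetic energy never increases along a line. By Eq.~(\ref{eq:threshold}), every particle on either line therefore has a kinetic energy above $m$.

In M\o ller scattering, $\vv p=\vv p'+\vv p''$ and $T=T'+T''$. Inserting $p^2=T(T+2m)$ for each electron gives
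\begin{equation}
\vv p'\cdot\vv p''=T'T''>0\,,\qquad\vv p\cdot\vv p'=p'^2+T'T''>0\,.
\end{equation}
In Compton scattering, $\vv k=\vv k'+\vv p$ and $k=k'+T$. The same calculation gives
\begin{equation}\label{eq:compton}
\vv k\cdot\vv p=(k+m)\,T\,,\qquad\vv k\cdot\vv k'=kk'-mT\,,\qquad\vv k'\cdot\vv p=(k'-m)\,T\,.
\end{equation}
The first product is always positive. The other two are needed only if the scattered photon lies on one of the lines. Then $k'>m$, and since $k>T$, both are positive. Thus $\vv u_1\cdot\vv u_2>0$ where the lines separate, and $\lambda>0$ for each later M\o ller or Compton scattering.

For photoabsorption we take the Sauter distribution~\cite{sauter}, which is the relativistic K-shell result at lowest order in the nuclear charge:
\begin{equation}
\frac{d\sigma}{d\Omega}\propto\frac{\sin^2\vartheta}{(1-\beta\cos\vartheta)^4}
\left[1+\tfrac12\gamma(\gamma-1)(\gamma-2)(1-\beta\cos\vartheta)\right],\qquad\gamma=\frac Em\,.
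\end{equation}
For $T>m$ we have $\gamma>2$. Both terms are then positive, and for $\vartheta<\pi/2$ they are larger at $\vartheta$ than at $\pi-\vartheta$, so $\lambda>0$. Finally, a Poisson sequence of deflections with mean number $\mu$ and mean cosine $\lambda_0$ gives~\cite{gs}
\begin{equation}
\lambda=\sum_je^{-\mu}\frac{\mu^j}{j!}\lambda_0^j=e^{-\mu(1-\lambda_0)}>0\,.
\end{equation}
This completes the proof of Eq.~(\ref{eq:main}).

Neither the bound nor the threshold can be improved. Cascades give equality. For $k'<m$, the last product in Eq.~(\ref{eq:compton}) is negative, and Compton scattering followed by absorption of the photon favors backward pairs, as the signal does.

\section{The consistency test}\label{sec:test}

Fix a significance level $\alpha$; for $3\sigma$, $\alpha=1.35\times10^{-3}$. After $n$ pairs, form the product
\begin{equation}\label{eq:L}
L_n=\prod_{i=1}^n(1-a_ic_i)\,,
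\end{equation}
with $a_i$ evaluated at the measured energies of pair $i$. The peak counts as confirmed as soon as $L_n\geq1/\alpha$. Such products are a standard tool for testing the mean of a bounded variable~\cite{wsr}, and the arguments below follow Ville and Wald~\cite{ville,wald}.

Suppose that all pairs come from backgrounds obeying Eq.~(\ref{eq:main}). Their number, rates and spectra may be anything, and may change with time. Given the earlier events, each new factor in Eq.~(\ref{eq:L}) is positive and has mean $1-a\langle c\rangle\leq1$. If $\tau$ is the first $n$ with $L_n\geq1/\alpha$, it follows that
\begin{equation}\label{eq:ville}
1\geq\langle L_{\min(\tau,n)}\rangle\geq\frac{P(\tau\leq n)}{\alpha}\qquad\text{for all }n\,.
\end{equation}
Hence \emph{the probability that these backgrounds ever produce a confirmation is at most $\alpha$.} This remains true if the values $a_i\in[0,1)$ are chosen incorrectly.

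Suppose now that the pairs come from \obb. By Eq.~(\ref{eq:signal}), each one adds to $\ln L_n$ the mean amount $D=\langle d(a)\rangle$, averaged over the energies, where
\begin{equation}\label{eq:d}
\begin{split}
d(a)&=\frac12\int_{-1}^1(1-ac)\ln(1-ac)\,dc
=\sum_{j\geq1}\frac{a^{2j}}{(2j-1)\,2j\,(2j+1)}\\
&=\frac{(1+a)^2\ln(1+a)-(1-a)^2\ln(1-a)}{4a}-\frac12\,.
\end{split}
\end{equation}
Our second result is that \emph{the test confirms the signal with probability one, after a mean number $N$ of pairs which obeys}
\begin{equation}\label{eq:N}
\frac{\ln(1/\alpha)}{D}\leq N\leq\frac{\ln(2/\alpha)}{D}\,.
\end{equation}
\emph{The lower bound applies to every test on the energies and directions of the pairs which has level $\alpha$ against all nuclear cascades and confirms the signal with probability one.}

For the upper bound, note that no factor in Eq.~(\ref{eq:L}) exceeds two, so that $L_{\min(\tau,n)}\leq2/\alpha$. The increments of $\ln L_n$ are independent and bounded. Wald's identity then gives
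\begin{equation}
D\,\langle\min(\tau,n)\rangle=\langle\ln L_{\min(\tau,n)}\rangle\leq\ln(2/\alpha)\,,
\end{equation}
and we let $n\to\infty$.

For the lower bound, take $K$ equally frequent cascades $0^+\to0^+\to0^+$ with both steps converted. Let the electron energies of each cascade be drawn at random from the spectrum of \obb. The intermediate level has spin zero, so the two directions are isotropic and independent. Among $n$ events, a cascade occurs twice with probability at most $n^2/(2K)$. A test which has level $\alpha$ for every choice of cascades therefore has level $\alpha$ for the limiting distribution $P_0$ as $K\to\infty$. Under $P_0$, the pairs are independent, have the energy spectrum of the signal, and are uniform in $c$. The likelihood ratio of the signal to $P_0$ is exactly $L_n$. If the test confirms after $\sigma$ pairs, with finite mean for the signal, Jensen's inequality and Wald's identity give
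\begin{equation}
\alpha\geq P_0(\sigma<\infty)=\langle1/L_\sigma\rangle\geq e^{-\langle\ln L_\sigma\rangle}=e^{-D\langle\sigma\rangle}\,,
\end{equation}
where the averages refer to the signal. This proves Eq.~(\ref{eq:N}).

The distribution $P_0$ also shows that the angle is indispensable for such a guarantee. It has the same track multiplicity, sum energy and energy sharing as the signal. A test based on these quantities confirms the signal no more often than it confirms $P_0$.

\begin{table}
\centering
\caption{Mean number $N$ of pairs needed for $3\sigma$ in an ideal tracking detector, from Eqs.~(\ref{eq:N}) and (\ref{eq:apm}), rounded outwards. The fraction $\epsilon_T$ of the decays passes the cut (\ref{eq:threshold}), and $N_{\mathrm{g.s.}}$ is the resulting upper bound on the mean number of detected ground state decays. No nuclear matrix element enters.}\label{tab:N}
\begin{tabular}{lcccccc}
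\hline
Isotope & $Q\;[\mathrm{keV}]$ & $a_-$ & $a_+$ & $N$ & $\epsilon_T$ & $N_{\mathrm{g.s.}}$\\
\hline\hline
$^{82}$Se & 2998 & 0.911 & 0.936 & 40--48 & 0.811 & 59\\
$^{96}$Zr & 3356 & 0.921 & 0.946 & 39--47 & 0.849 & 55\\
$^{100}$Mo & 3034 & 0.913 & 0.937 & 40--48 & 0.816 & 58\\
$^{136}$Xe & 2458 & 0.892 & 0.914 & 42--50 & 0.727 & 69\\
$^{150}$Nd & 3371 & 0.921 & 0.946 & 39--47 & 0.850 & 55\\
\hline
\end{tabular}
\end{table}

Let us evaluate Eq.~(\ref{eq:N}) for an ideal detector, where $a=\beta_1\beta_2$. We use the Primakoff--Rosen spectrum, proportional to $E_1^2E_2^2$~\cite{pr}. Since $\ln\beta$ is concave in $T$, the product $\beta_1\beta_2$ is largest at $T_1=Q/2$ and falls off symmetrically. So does the spectrum. By Chebyshev's integral inequality, $\langle a\rangle$ is then at least the unweighted mean of $\beta_1\beta_2$ over $m<T_1<Q-m$. Moreover, $\beta_1\beta_2\geq\beta_1+\beta_2-1$ and $\int\beta\,dE=p-m\arccos(m/E)$. As $d$ is increasing and convex, we find $d(a_-)\leq D\leq d(a_+)$ with
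\begin{equation}\label{eq:apm}
a_-=\frac{2}{x-2}\left[\sqrt{x^2-1}-\arccos\frac1x-\sqrt3+\frac\pi3\right]-1\,,\qquad
a_+=1-\frac{4}{(x+2)^2}\,,
\end{equation}
where $x=Q/m$. The fraction of decays above the threshold is
\begin{equation}
\epsilon_T=\frac{I\big((x-2)/(x+2)\big)}{I\big(x/(x+2)\big)}\,,\qquad I(u)=u-\tfrac23u^3+\tfrac15u^5\,.
\end{equation}
For $^{150}$Nd, $0.158<D<0.169$. The results for five isotopes are collected in Table~\ref{tab:N}. They hardly depend on the isotope, and the two bounds in Eq.~(\ref{eq:N}) differ by $\ln2/D<5$ pairs at a given $D$.

Nothing forces us to give up the excited state. Assume, as in~\cite{dlz}, that its signature is free of background, and confirm the peak when either test succeeds. The level is still $\alpha$. Measure time in units of the mean interval between detected ground state decays. The first excited state event then arrives after an exponential time of mean $1/r$, independently of the time $t$ taken by the angular test, for which $\langle t\rangle\leq N_{\mathrm{g.s.}}$. The mean of the smaller of these times is
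\begin{equation}\label{eq:comb}
\left\langle\frac{1-e^{-rt}}{r}\right\rangle\leq\frac{1-e^{-rN_{\mathrm{g.s.}}}}{r}<\min\left(\frac1r,\,N_{\mathrm{g.s.}}\right),
\end{equation}
again by Jensen's inequality. Thus \emph{the combined test improves on the excited state test for every $r$, and needs at most $N_{\mathrm{g.s.}}$ decays on average however small $r$ is.}

Table~\ref{tab:compare} shows the comparison. With the updated inputs, the gain of the combined test is a factor of about two for $^{100}$Mo, $^{136}$Xe and $^{150}$Nd, three for $^{82}$Se, and more than 200 for $^{96}$Zr. For the most favorable matrix elements considered in~\cite{ding}, the excited state would be seen first and the gain would be small. The benefit is then that the outcome no longer depends on these matrix elements being right.

\begin{table}
\centering
\caption{Mean number of detected ground state decays needed for a confirmation. The updated $1/r$ uses the phase space factors of~\cite{ki} (of~\cite{mps} for $^{82}$Se) and the IBM-2 matrix elements of~\cite{bki}. The last column is the bound (\ref{eq:comb}) with this $r$. Photon detection and tracking are both taken to be ideal.}\label{tab:compare}
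\begin{tabular}{lcccccc}
\hline
Isotope & $G_{\mathrm{ex}}/G_{\mathrm{g.s.}}$ & $\mathcal M_{\mathrm{ex}}/\mathcal M_{\mathrm{g.s.}}$ & $1/r$ from~\cite{dlz} & $1/r$ updated & angle & both\\
\hline\hline
$^{82}$Se & 0.09 & 0.95/3.73 & 390 & 170 & 59 & 50\\
$^{96}$Zr & 0.222 & 0.05/2.83 & 27\,000 & 14\,000 & 55 & 55\\
$^{100}$Mo & 0.199 & 1.12/4.22 & 810 & 71 & 58 & 40\\
$^{136}$Xe & 0.042 & 1.60/3.05 & 570 & 86 & 69 & 48\\
$^{150}$Nd & 0.433 & 0.45/2.67 & 120 & 81 & 55 & 40\\
\hline
\end{tabular}
\end{table}

\section{Experimental considerations}\label{sec:exp}

The test requires the vertex and the initial direction of each electron. Tracking calorimeters provide both~\cite{supernemo}, and reconstruction in xenon gas has been studied for a known vertex~\cite{dhl,vertex}. Germanium detectors and bolometers cannot use it.

Multiple scattering does not endanger the significance, since it is included in Eq.~(\ref{eq:main}). It does cost events. For a constant $\kappa$, the mean number of pairs is at most $\ln(2/\alpha)/d(\kappa a_-)$. For $^{150}$Nd this is 76 at $\kappa=0.8$ and 139 at $\kappa=0.6$. The excited state test has its own losses. If each gamma is recognized with probability $0.6$, its 81 decays become 225, to be compared with $139/\epsilon_T\approx164$ for the angular test at $\kappa=0.6$. An isotropic background which makes up a fraction $1-P$ of the pairs acts like a further factor $P$ in $\kappa$.

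Which effects lie outside Eq.~(\ref{eq:main})? There are three kinds.

First, assumptions (i)--(iii) and the threshold are only approximately realized. A source foil, for instance, is not isotropic, and nearly parallel tracks may merge. Suppose that calibration bounds the resulting bias, so that $\langle c\rangle\geq-\delta$ for backgrounds of types (A) and (B).

Second, some pairs belong to neither type. They come from bremsstrahlung with subsequent interaction of the photon, from two particles emitted in a single nuclear step, from misidentified positrons, or from one electron mistaken for two. We make no claim about their angles. They involve a higher order process or a reconstruction failure, and we assume that their rate is at most $\eta$ times the rate of a chosen class of control events, such as single electrons.

Third, the tail of \zbb\ is itself backward peaked, with $\langle c\rangle\geq-1/3$ before the bias $\delta$. Its rate is measured in the same experiment. Let $b(t)$ be the expected number of such pairs up to time $t$.

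With $n(t)$ pairs and $n_c(t)$ control events recorded, replace Eq.~(\ref{eq:L}) by
\begin{equation}\label{eq:Lreal}
L(t)=e^{-b(t)/3}\,(1-\eta)^{n_c(t)}\prod_{i=1}^{n(t)}\frac{1-a_ic_i}{1+\delta}\,.
\end{equation}
The mean factor for a pair is at most 1 for types (A) and (B), at most 2 for the unclassified pairs, and at most $4/3$ for \zbb. Denote the rates of unclassified pairs, control events and $2\nu\beta\beta$ pairs by $\nu_u$, $\nu_c$ and $\dot b$. In the absence of \obb, the mean rate of change of $L$, given the past, is then at most
\begin{equation}
L\left[\nu_u-\eta\,\nu_c+\tfrac13\dot b-\tfrac13\dot b\right]\leq0\,.
\end{equation}
Hence Eq.~(\ref{eq:ville}) continues to hold. If the pairs follow Eq.~(\ref{eq:signal}), a fraction $\phi$ of them come from \zbb, and there are $R$ control events per pair, the mean growth of $\ln L$ per pair is
\begin{equation}
D'=D-\ln(1+\delta)+R\ln(1-\eta)-\phi/3\,.
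\end{equation}
No upward step exceeds $\ln2$, so $N\leq\ln(2/\alpha)/D'$ whenever $D'>0$. As an example, $\delta=0.01$, $R\eta=0.005$ (with $\eta\ll1$) and $\phi=0.05$ raise the bound for $^{150}$Nd from 47 to 58. The values of $\kappa$, $\delta$ and $\eta$ have to be determined for each detector, which we have not attempted.

The numbers given so far protect against any number of unknown processes. Far fewer events suffice if one only wishes to exclude a single unknown line, as a small extension of the usual topological selection shows. Suppose that the line has at most $k$ decay paths which yield two electrons of fixed energies. The energy of the harder electron then falls into one of $k$ unknown intervals of width $\Delta$, set by the resolution. Let $f$ bound the probability that an event in the peak is a pair outside these intervals.

Go through $n$ peak events, and keep a pair if its harder energy differs by more than $\Delta$ from those of all pairs kept before. Each interval supplies at most one kept pair. If $Y$ pairs are kept, the $p$~value is therefore at most
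\begin{equation}\label{eq:few}
\sum_{j\geq Y-k}\binom njf^j(1-f)^{n-j}\,.
\end{equation}
For $k=1$, $n=6$ and $f=0.04$, four kept pairs give $1.2\times10^{-3}$.

For illustration, let $80\,\%$ of the signal events be pairs, and let an interval of width $\Delta$ contain at most $5\,\%$ of these. This corresponds to $\Delta\approx50\,\mathrm{keV}$ in $^{150}$Nd. With $j$ pairs kept, the next event is kept with probability at least $0.8\,(1-0.1j)$. The chance to keep four out of six events is thus at least
\begin{equation}
0.80\times0.72\times0.64\times0.56\times(1+1.28+1.04)>0.68\,,
\end{equation}
where the three terms stand for zero, one and two failures before the fourth success. These parameters are ambitious: a single-electron acceptance near $4\,\%$ has been demonstrated, but with a signal efficiency of $57\,\%$~\cite{next}.

What does this mean for the accessible masses? In the background-free example of~\cite{dlz}, $200\,\mathrm{kg}$ of $^{150}$Nd yield 120 detected decays in ten years for $\ema=0.14\,\mathrm{eV}$. By Eq.~(\ref{eq:rate}), the reach scales with the square root of the required number of decays. With ideal tracking, the same exposure reaches about $95\,\mathrm{meV}$ with the angular test and $80\,\mathrm{meV}$ with the combined test. The six events which exclude a single line correspond to about $30\,\mathrm{meV}$.

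\section{Summary and conclusions}

Nuclear cascades emit their electrons without forward--backward asymmetry, and above $511\,\mathrm{keV}$ the leading secondary processes favor small opening angles. Neutrino exchange favors large ones. This difference in sign allows one isotope to confirm its own signal, without knowledge of the contaminants and without nuclear matrix elements. In an ideal tracking detector, $3\sigma$ takes between 39 and 50 pairs on average for the isotopes considered. Equation~(\ref{eq:N}) shows that no other use of these pairs saves more than five of them. Together with the excited state, the test needs fewer decays than the excited state alone, whatever the branching ratio.

The method has clear limits. It needs tracking, and its numerical advantage shrinks as the angular resolution worsens. Backgrounds outside types (A) and (B) must be bounded by calibration. Mechanisms with right-handed currents which favor small opening angles~\cite{doi,dhl} are not confirmed by the angular test, although Eq.~(\ref{eq:few}) still applies to them. To go below the bound (\ref{eq:N}) against arbitrary cascades, an experiment has to record something besides these pairs, such as X-rays from the atomic shell, gammas from the daughter nucleus, or the daughter ion itself.

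\end{document}
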